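\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Jbar}{\bar{J}^{g-1}_{X/k}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[A short proof of the RST for integral curves]{A short proof of the Riemann singularity theorem for integral curves}
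\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Casalaina-Martin and Kass for the multiplicity of the theta divisor of an integral curve at a sheaf that is locally free away from the nodes. The idea is that translation by a suitable family of line bundles turns the leading term of the theta function into a monic polynomial. The same argument shows, for any integral curve in any characteristic, that the multiplicity of the theta divisor at a sheaf $I$ is $h^0(I)$ times the multiplicity of the compactified Jacobian.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the singularities of the theta divisor of an integral curve. Its purpose is to show that their multiplicities can be read off from one determinant, using the action of line bundles on the compactified Jacobian.

For a non-singular curve $X/k$ of genus $g$, the Riemann Singularity Theorem says that the theta divisor has multiplicity $h^0(X,L)$ at a line bundle $L$ of degree $g-1$. When $X$ is only integral, the theta divisor $\Theta$ lies in the compactified Jacobian $\Jbar$, the moduli space of rank $1$, torsion-free sheaves of degree $g-1$, and this space may itself be singular. Casalaina-Martin and Kass extended Riemann's theorem to this setting as follows \cite[Theorem A]{CMK}.

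\begin{theoremalpha}[Casalaina-Martin--Kass]\label{thmA}
Let $X/k$ be an integral curve with at worst planar singularities, and let $x\in\Theta$ be the point given by a rank $1$, torsion-free sheaf $I$. Assume that there are exactly $n$ points at which $I$ is not locally free, and that all of them are nodes. Then
\[
\mult_x\Theta=\bigl(\mult_x\Jbar\bigr)\cdot\ord_x\Theta=2^n\cdot h^0(X,I).
\]
\end{theoremalpha}

Here $\ord_x\Theta$ is the order of a local equation $f$ of $\Theta$ in the local ring $(R,\mm)$ of $\Jbar$ at $x$. The difficulty is that, on a singular scheme, the multiplicity of a divisor can exceed the product of its order and the multiplicity of the scheme \cite[Example 4.1]{CMK}. The two numbers do agree when the leading term of $f$ is a non-zero divisor in the associated graded ring $\Gr R$, and we verify this condition directly.

Put $h=h^0(X,I)$. The function $f$ is the determinant of an $h\times h$ matrix with entries in $\mm$, so $f\in\mm^h$. Take a general effective divisor $D$ of degree $h$ and move its points to obtain a divisor $D_t$. Along the arc $I(D-D_t)$, the equation of $\Theta$ is the determinant of $t$ times an invertible $h\times h$ matrix. Now twist by $\OO_X(D-D_t)$ \emph{all} the sheaves near $I$. This gives a homomorphism $R\to R[[t]]$, and hence an injection $\Gr R\to(\Gr R)[T]$, which carries the leading term of $f$ to a scalar multiple of a monic polynomial of degree $h$. A monic polynomial is a non-zero divisor over any ring, so the condition holds. The remaining equality $\mult_x\Jbar=2^n$ is well known, and we include a short proof.

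The singularities of $X$ play no part until this last step. We therefore also obtain the following statement, which answers the question posed for planar singularities in \cite[(0.1)]{CMK}.

\begin{theoremalpha}\label{thmB}
Let $X/k$ be any integral curve, and let $x\in\Theta$ be the point given by any rank $1$, torsion-free sheaf $I$. Then $\Theta$ is a Cartier divisor at $x$, and
\[
\ord_x\Theta=h^0(X,I),\qquad \mult_x\Theta=\bigl(\mult_x\Jbar\bigr)\cdot h^0(X,I).
\]
Moreover, the leading term of a local equation cuts out the tangent cone of $\Theta$ as a subscheme of the tangent cone of $\Jbar$.
\end{theoremalpha}

For the classical theorem we refer to \cite[Chapter VI]{ACGH}. The case of a line bundle on a singular curve is due to Kempf \cite{kempf70}; see also \cite{kempf73}. The work closest to ours is \cite{CMK}, where Theorem \ref{thmA} is deduced from three main ingredients. Deformation theory gives the completion of $R$ together with its locus of locally trivial deformations (Proposition 2.7 there). A cup product calculation and an induction over infinitesimal neighborhoods give the contact of $\Theta$ with an arc in that locus (Lemma 3.5). Finally, the arc is lifted to each of the $2^n$ branches of the normalization, and the contributions are summed (Lemma 4.2). The remark about monic polynomials replaces the third ingredient and makes the first unnecessary, and we replace the second by writing down a matrix.

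The arc itself is not new. Up to replacing the twisting line bundle by its inverse, it is the arc of Casalaina-Martin and Friedman \cite[\S1]{CMF} that is used in \cite{CMK}, and the idea of restricting a theta function to differences of effective divisors goes back to Riemann. The relevance of the non-zero divisor condition is pointed out in \cite[\S4.1]{CMK}. What we add is a way to establish that condition, by letting the arc act on a whole neighborhood of $x$.

A different approach is due to Lowengrub \cite{lowengrub}, who obtains the multiplicity formula for arbitrary planar singularities in characteristic $0$.\footnote{The factor is printed there as $h^1(X,I)-1$. This appears to be a misprint, as the result is presented as the formula proposed in \cite{CMK}.} He extends Fulton's argument \cite[Example 4.3.2]{fulton} by proving a cancellation theorem for Segre classes, which rests on functorial resolution of singularities and Artin approximation.

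Apart from duality and base change for coherent cohomology, we quote two foundational results of Altman and Kleiman \cite{AK}: the existence of the compactified Jacobian and, only for the number $2^n$, the smoothness of the Abel map in large degree. Both are stated in \S\ref{SecJac}. No result of \cite{CMK}, \cite{CMF} or \cite{lowengrub} is used.

\section{Conventions}

\begin{convention}
The ground field $k$ is algebraically closed, of any characteristic. A \textbf{point} is a closed point. For a $k$-algebra $B$ we write $X_B=X\times_k\Spec B$.
\end{convention}

\begin{convention}
Throughout, $X$ is an integral projective \textbf{curve} of arithmetic genus $g$, with function field $K$. A \textbf{node} is a point with completed local ring $k[[u,v]]/(uv)$. A singularity is \textbf{planar} if its embedding dimension is $2$; such singularities are Gorenstein.
\end{convention}

\begin{convention}
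Let $(R,\mm)$ be a Noetherian local ring of dimension $d$, and set $\Gr R=\bigoplus_s\mm^s/\mm^{s+1}$. For $s\gg0$ the length of $R/\mm^s$ is a polynomial $P_R(s)$ with top term $e(R)s^d/d!$. The \textbf{multiplicity} of a scheme $V$ at a point $x$ is $\mult_xV=e(\OO_{V,x})$. Equivalently, it is the degree of the \textbf{tangent cone} $\Spec\Gr\OO_{V,x}$.
\end{convention}

\begin{convention}
The \textbf{order} $\ord(r)$ of a non-zero $r\in R$ is the largest $s$ with $r\in\mm^s$. The \textbf{leading term} of $r$ is its class in $\mm^s/\mm^{s+1}$ for this $s$.
\end{convention}

\section{Compactified Jacobians}\label{SecJac}

Here we fix notation for the compactified Jacobian and compute its multiplicity. Nothing in this section is new.

\subsection{Preliminaries}
The degree of a rank $1$, torsion-free sheaf $I$ on $X$ is $\chi(I)+g-1$. Thus $h^0(X,I)=h^1(X,I)$ when the degree is $g-1$. By a \textbf{family} over a $k$-scheme $T$ we mean a finitely presented, $T$-flat sheaf on $X\times T$ whose fibers are rank $1$ and torsion-free. A family is invertible over the non-singular locus of $X$, since it is flat and its fibers are invertible there.

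By \cite[Theorems 8.1, 8.5]{AK}, the functor of families of degree $d$, taken up to twist by line bundles on the base, is represented by a projective scheme $\bar J^d_{X/k}$, the \textbf{compactified Jacobian}. By \cite[Theorem 8.4]{AK}, if $X$ is Gorenstein and $d>2g-2$, then the \textbf{Abel map}
\[
\Hilb^d_{X/k}\longrightarrow\bar J^{-d}_{X/k},\qquad Z\longmapsto I_Z,
\]
which sends a subscheme to its ideal sheaf, is smooth.

\subsection{The multiplicity of the compactified Jacobian}
The next statement is contained in \cite[Corollary 2.8]{CMK}. We prove it by passing to a Hilbert scheme of large degree, a standard device that also appears in the proof of \cite[Proposition 6.3]{CMK}.

\begin{proposition}\label{propJac}
Under the hypotheses of Theorem \ref{thmA}, $\mult_x\Jbar=2^n$.
\end{proposition}

\begin{proof}
Let $Z=\{q_1,\dots,q_d\}$ be a reduced subscheme consisting of the $n$ nodes at which $I$ is not locally free and enough non-singular points to make $d>2g-2$. View $I$ and $I_Z$ as subsheaves of the constant sheaf $K$.

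We claim that $I$ and $I_Z$ have isomorphic stalks at every point. Away from the $n$ nodes both are free. Let $\OO$ be the local ring at one of these nodes and $\tilde\OO$ its normalization, so that $\dim_k\tilde\OO/\OO=1$. A non-zero, finitely generated $\OO$-module $M\subset K$ is not the union of two proper submodules, so some $c\in M$ has minimal valuation on both branches. Then $\OO\subseteq c^{-1}M\subseteq\tilde\OO$, and $M$ is isomorphic to $\OO$ or to $\tilde\OO$. Neither of our two stalks is free, so both are isomorphic to $\tilde\OO$. This proves the claim.

Hence $I_q=c_q\,(I_Z)_q$ for elements $c_q\in K^\times$, all but finitely many of which may be taken to be $1$. As $X$ is a curve, the modules $c_q\OO_{X,q}$ are the stalks of a line bundle $N\subset K$, and $I\cong I_Z\otimes N$. The Abel map followed by tensor product with $N$ is therefore a smooth morphism $\Hilb^d_{X/k}\to\Jbar$ that sends $Z$ to $x$. On completed local rings a smooth morphism only adjoins power series variables, so $\mult_x\Jbar=\mult_Z\Hilb^d_{X/k}$.

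A flat deformation of $Z\subset X$ over a local Artinian $k$-algebra is a disjoint union of $d$ subschemes of degree $1$ over the base, that is, of $d$ sections through $q_1,\dots,q_d$. So the completed local ring of $\Hilb^d_{X/k}$ at $Z$ is that of $X^d$ at $(q_1,\dots,q_d)$, namely
\[
k[[u_1,v_1,\dots,u_n,v_n,w_1,\dots,w_{d-n}]]/(u_1v_1,\dots,u_nv_n).
\]
Its tangent cone is a complete intersection of $n$ quadrics, of degree $2^n$.
\end{proof}

\section{The Theta Divisor}\label{SecTheta}

In this section the singularities of $X$ are arbitrary.

\subsection{Preliminaries}
Let $\wp$ be a universal family on $X\times\Jbar$, and let $\pi$ be the projection to $\Jbar$. As in \cite[Definition 3.1]{CMK}, the \textbf{theta divisor} $\Theta$ is the subscheme defined by the Fitting ideal $\Fitt_0(R^1\pi_*\wp)$. Recall that $\Fitt_0$ of the cokernel of a square matrix is generated by the determinant. Fitting ideals commute with base change, and so does $R^1\pi_*$ because $X$ is a curve. Consequently, if a morphism $\Spec B\to\Jbar$ classifies a family $\mathcal F$, then
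\begin{equation}\label{eqFitt}
\text{the pull-back of $\Theta$ has ideal }\ \Fitt_0H^1(X_B,\mathcal F)\subseteq B.
\end{equation}

Fix a point $x\in\Theta$ with corresponding sheaf $I$, and put
\[
h=h^0(X,I)=h^1(X,I)\ge1.
\]
Let $(R,\mm)$ be the local ring of $\Jbar$ at $x$, and let $\mathcal I$ be the pull-back of $\wp$ to $X_R$.

We also fix a sum $D=p_1+\dots+p_h$ of distinct non-singular points with
\begin{equation}\label{eqD}
H^0(X,I(-D))=0,\qquad H^1(X,I(D))=0.
\end{equation}
To find one, let $\omega$ be the dualizing sheaf and $I'=\mathscr{H}om(I,\omega)$. This sheaf is again rank $1$ and torsion-free. By duality $h^0(X,I')=h$, and the second condition in \eqref{eqD} reads $H^0(X,I'(-D))=0$. A non-zero section of $I$ or of $I'$ vanishes at only finitely many non-singular points. So we may choose the $p_j$ one at a time, each lowering the dimension of both spaces of sections by $1$.

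Since $\chi(I(D))=h$, it follows from \eqref{eqD} that $h^0(X,I(D))=h$, and hence that
\begin{equation}\label{eqSame}
H^0(X,I(D))=H^0(X,I).
\end{equation}

\subsection{Two determinants}
The first determinant is the usual local equation of $\Theta$ (compare \cite[Chapter IV]{ACGH}).

\begin{lemma}\label{lemEq}
The ideal of $\Theta$ in $R$ is generated by one element $f\in\mm^h$.
\end{lemma}

\begin{proof}
By \eqref{eqD} and the theorem on cohomology and base change \cite[III.12.11]{hartshorne}, the module $H^1(X_R,\mathcal I(D))$ vanishes and $H^0(X_R,\mathcal I(D))$ is free of rank $h$. The sequence $0\to\mathcal I\to\mathcal I(D)\to\mathcal I(D)|_{D_R}\to0$ thus gives a presentation
\[
R^h\xrightarrow{\ M\ }R^h\longrightarrow H^1(X_R,\mathcal I)\longrightarrow0.
\]
Modulo $\mm$ the cokernel is $H^1(X,I)$, which has dimension $h$. So all the entries of $M$ lie in $\mm$, and we take $f=\det M$.
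\end{proof}

The second is the equation of $\Theta$ along an arc. Let $S=\Spec k[[t]]$, and indicate pull-back from $X$ to $X\times S$ by a subscript $S$. For each $j$, a choice of local parameter identifies $\hat\OO_{X,p_j}$ with $k[[t]]$, and so defines an arc $\gamma_j\colon S\to X$ through $p_j$. The graphs of the $\gamma_j$ are disjoint Cartier divisors on $X\times S$. Let $D_t$ be their sum, and set
\[
\mathcal L=\OO_{X\times S}(D_S-D_t).
\]
This line bundle is trivial on the fiber $t=0$.

\begin{lemma}\label{lemArc}
We have $\Fitt_0H^1(X\times S,I_S\otimes\mathcal L)=(t^h)$.
\end{lemma}

\begin{proof}
By \eqref{eqD} and \eqref{eqSame}, the sequence $0\to I_S\otimes\mathcal L\to I(D)_S\to I(D)_S|_{D_t}\to0$ gives a presentation
\[
H^0(X,I)\otimes_kk[[t]]\longrightarrow\bigoplus_{j=1}^h\gamma_j^*\bigl(I(D)\bigr)\longrightarrow H^1(X\times S,I_S\otimes\mathcal L)\longrightarrow0.
\]
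Choose a basis $\sigma_1,\dots,\sigma_h$ of $H^0(X,I)$ and generators $\epsilon_j$ of $\gamma_j^*I$, and write $\gamma_j^*\sigma_i=a_{ij}(t)\,\epsilon_j$. The module $\gamma_j^*(I(D))$ is generated by $t^{-1}\epsilon_j$, so the presentation has matrix $\bigl(t\,a_{ij}(t)\bigr)$, with determinant $t^h\det\bigl(a_{ij}(t)\bigr)$. Finally, $\bigl(a_{ij}(0)\bigr)$ is the matrix of the evaluation map $H^0(X,I)\to I|_D$, whose kernel is $H^0(X,I(-D))=0$. Hence $\det\bigl(a_{ij}(t)\bigr)$ is a unit.
\end{proof}

\section{Multiplicity Theory}\label{SecMult}

We need a single lemma from local algebra. It asks nothing about the structure of the ring.

\begin{lemma}\label{lemMonic}
Let $(R,\mm)$ be a Noetherian local ring, and let $f\in\mm^h$ with $h\ge1$. Suppose that there is a ring homomorphism $\varphi\colon R\to R[[t]]$ such that
\begin{enumerate}
\item the constant term of $\varphi(r)$ is $r$, for every $r\in R$;
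\item the coefficient of $t^h$ in $\varphi(f)$ does not lie in $\mm$.
\end{enumerate}
Then
\begin{equation}\label{eqOrd}
\ord(fr)=h+\ord(r)\quad\text{for every non-zero }r\in R.
\end{equation}
In particular, $f$ is a non-zero divisor of order $h$. Furthermore, $e(R/f)=h\cdot e(R)$.
\end{lemma}

\begin{proof}
Put $G=\Gr R$, and let $\nn=(\mm,t)$ be the maximal ideal of $R[[t]]$. A series $\sum r_it^i$ lies in $\nn^s$ exactly when $r_i\in\mm^{s-i}$ for all $i<s$. So $\Gr R[[t]]$ is the polynomial ring $G[T]$, where $T$ is the class of $t$. By (1) we have $\varphi(\mm)\subseteq\nn$, and $\varphi$ induces a homomorphism of graded rings
\[
\Phi\colon G\longrightarrow G[T].
\]
Again by (1), setting $T=0$ is a left inverse to $\Phi$. Thus $\Phi$ is injective.

Let $F$ be the class of $f$ in $G_h=\mm^h/\mm^{h+1}$. Then
\[
\Phi(F)=c_0T^h+c_1T^{h-1}+\dots+c_h,\qquad c_i\in G_i,
\]
and (2) says that $c_0$ is a non-zero element of the field $G_0$. A polynomial whose top coefficient is a unit is a non-zero divisor. Since $\Phi$ is injective, $F$ is a non-zero divisor in $G$. Multiplying $F$ by the leading term of $r$ now gives \eqref{eqOrd}.

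By \eqref{eqOrd}, for $s\ge h$ the sequence
\[
0\longrightarrow R/\mm^{s-h}\xrightarrow{\ f\ }R/\mm^s\longrightarrow R/(fR+\mm^s)\longrightarrow0
\]
is exact, and so $P_{R/f}(s)=P_R(s)-P_R(s-h)$. The dimension $d$ of $R$ is positive because $\mm$ contains a non-zero divisor. The top term of $P_{R/f}$ is therefore $h\,e(R)\,s^{d-1}/(d-1)!$.
\end{proof}

\begin{remark}
A homomorphism satisfying (1) is a Hasse--Schmidt derivation, or formal flow. Geometrically, $\Phi$ translates the tangent cone along the velocity vector of the flow at the closed point. Every component of the cone then contains this vector, and by (2) the form $F$ does not vanish on it. Invariance of this kind is familiar from Zariski's lemma on derivations \cite{zariski} and from Hironaka's theory of normal flatness \cite[Chapter II]{hironaka}.
\end{remark}

\section{The proof of Theorem \ref{thmA}}\label{SecProof}

We keep the notation of \S\ref{SecTheta}. What remains is to construct $\varphi$, and we do so by twisting the universal family by $\mathcal L$.

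\begin{proof}[Proof of Theorem \ref{thmA}]
Let $f\in\mm^h$ be the equation of $\Theta$ given by Lemma \ref{lemEq}. The local ring $R[[t]]$ is an algebra over both $R$ and $k[[t]]$, so we may pull back $\mathcal I$ and $\mathcal L$ to $X_{R[[t]]}$ and form $\mathcal I\otimes\mathcal L$. This is a family of degree $g-1$ with closed fiber $I$. Its classifying morphism $\Spec R[[t]]\to\Jbar$ sends the closed point to $x$, and hence is given by a local homomorphism
\[
\varphi\colon R\longrightarrow R[[t]].
\]

Setting $t=0$ turns $\mathcal I\otimes\mathcal L$ into $\mathcal I$, which is classified by the identity of $R$. This is condition (1) of Lemma \ref{lemMonic}. Reducing coefficients modulo $\mm$ turns $\mathcal I\otimes\mathcal L$ into $I_S\otimes\mathcal L$. By \eqref{eqFitt} and Lemma \ref{lemArc}, the image of $\varphi(f)$ in $k[[t]]$ therefore generates the ideal $(t^h)$. This gives condition (2). We conclude from Lemma \ref{lemMonic} that
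\begin{equation}\label{eqMain}
\ord_x\Theta=h\qquad\text{and}\qquad\mult_x\Theta=h\cdot\mult_x\Jbar.
\end{equation}
By Proposition \ref{propJac}, the last factor equals $2^n$.
\end{proof}

\section{Further Cases: Arbitrary Singularities}\label{SecFurther}

We close by recording what the argument gives without the hypotheses of Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Those hypotheses entered \S\ref{SecProof} only in its last sentence. So \eqref{eqMain} and \eqref{eqOrd} hold for every $X$ and every $x\in\Theta$. In particular $f$ is a non-zero divisor, and $\Theta$ is a Cartier divisor at $x$. The kernel of the surjection $\Gr R\to\Gr(R/f)$ is spanned by the leading terms of the non-zero multiples of $f$. By \eqref{eqOrd} these are multiples of the leading term $F$ of $f$, so $\Gr(R/f)=(\Gr R)/(F)$.
\end{proof}

For curves with non-planar singularities, the question of whether $\Theta$ is a Cartier divisor was left open in \cite[\S3]{esteves} and \cite[Remark 3.2]{CMK}. We can also describe the singular locus for such curves; for the planar case, compare \cite[Proposition 6.1]{CMK}.

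\begin{corollary}
Let $X/k$ be an integral curve, and let $x\in\Theta$ correspond to $I$. Then $\Theta$ is non-singular at $x$ if and only if $\Jbar$ is non-singular at $x$ and $h^0(X,I)=1$.
\end{corollary}

\begin{proof}
Since $f$ is a non-zero divisor, passing from $R$ to $R/f$ lowers the dimension by $1$. Since $\ord(f)=h$, it lowers the embedding dimension by $1$ if $h=1$, and preserves it otherwise. So $R/f$ is regular exactly when $R$ is regular and $h=1$.
\end{proof}

\end{document}
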